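\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem,xcolor}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newtcolorbox{defbox}{colback=blue!3,colframe=blue!25,boxrule=0.6pt,arc=0pt}
\newtcolorbox{oldbox}{colback=yellow!7,colframe=yellow!60!black,boxrule=0.6pt,arc=0pt}
\newtcolorbox{resultbox}{colback=green!4,colframe=green!35!gray,boxrule=0.6pt,arc=0pt}

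\newcommand{\Oish}{\widetilde{O}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\syn}{\operatorname{syn}}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\title{The Load-Balancing Exponent Exceeds $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of load balancing is a bipartite graph between $n$ clients and a set of servers. Every client must be sent to a neighboring server, and the busiest server should receive as few clients as possible. Assadi, Bernstein, Langley, Lau, and Wang [SODA'25] proved that $\Oish(n)$ bits of one-way communication or streaming memory cannot give an approximation better than $n^{1/4-o(1)}$. Hoppenworth, Mahabadi, and Tarnawski [2026] conjectured that $n^{1/4}$ is the right answer for \emph{load-balancing sparsifiers}, and hence for one-way communication. We disprove this conjecture and characterize the true exponent:
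\begin{itemize}
\item For some constant $\delta>0$, an $n^{1/4+10^{-5}}$-approximation requires $n^{1+\delta}$ sparsifier edges, $n^{1+\delta}$ bits of randomized one-way communication, and $n^{1+\delta}$ bits of single-pass streaming memory.
\item For sparsifiers and one-way communication, the optimal exponent equals the best constant $\gamma$ in a single entropy inequality. Every instance has an $O(n^{\gamma})$-sparsifier with $O(n\log^2 n)$ edges, and every smaller exponent requires polynomially superlinear size.
\end{itemize}
The hard instances are powers of one explicit finite gadget, built from the non-commuting moves of a lamplighter. We also show that $1/4$ is the exact limit of constructions from cosets in abelian groups, a class that contains both earlier constructions at that exponent.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ jobs can run on only some of the available machines, and that we want to spread the jobs out evenly. How much of the job--machine compatibility graph must we remember in order to do this well?

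\begin{defbox}
\begin{definition}[Load balancing]
An \emph{assignment graph} is a bipartite graph $G=(L\cup R,E)$ in which no \emph{client} $x\in L$ is isolated. An \emph{assignment} sends each client to an adjacent \emph{server} in $R$. Its \emph{load} is the largest number of clients sent to one server, and $\opt(G)$ is the least load of an assignment. We write $n=|L|$.
\end{definition}
\end{defbox}

When the graph is seen only in part, as in a stream or by one of two communicating players, the natural thing to remember is a subgraph. The unseen edges may take care of any set of clients, so the subgraph has to work for whichever clients remain.

\begin{defbox}
\begin{definition}[Load-balancing sparsifier \cite{KR16,ABLLW25}]
A subgraph $H$ of $G$ is an \emph{$\alpha$-load-balancing sparsifier} ($\alpha$-LBS) if
\[
\opt(H[A\cup R])\le\alpha\cdot\opt(G[A\cup R])\qquad\text{for all }A\subseteq L.
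\]
\end{definition}
\end{defbox}

The basic question is how small $\alpha$ can be when $H$ has $\Oish(n)$ edges. Konrad and Ros\'en \cite{KR16} achieved $\alpha=O(n^{1/3})$. Assadi, Bernstein, Langley, Lau, and Wang \cite{ABLLW25} showed that the question is equivalent to the one-way communication complexity of load balancing, and proved a polynomial lower bound. Hoppenworth, Mahabadi, and Tarnawski \cite{HMT26} recently improved the upper bound.

\begin{oldbox}
\begin{theorem}[\cite{ABLLW25,HMT26}]\label{thm:prior}
For small $\eps>0$, there are assignment graphs in which every $n^{1/4-\eps}$-LBS has $n^{1+\Omega(\eps^2)}$ edges. On the other hand, every assignment graph has an $\Oish(n^{15/46})$-LBS with $\Oish(n)$ edges.
\end{theorem}
\end{oldbox}

For exponents above $1/4$, the known size lower bounds are linear: an $O(n^{1/4+1/c})$-LBS may need $\Omega(cn)$ edges \cite{HMT26}. The open problem posed in \cite{HMT26} is to show that $1/4$ is the threshold.

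\begin{oldbox}
\begin{conjecture}[\cite{HMT26}]\label{conj}
$O(n\log n)$ edges always suffice for an $O(n^{1/4})$-LBS.
\end{conjecture}
\end{oldbox}

Our first main result refutes the conjecture. It remains false even after small polynomial factors are added to both the approximation and the size.

\begin{resultbox}
\begin{restatable}{theorem}{mainlower}\label{thm:lower}
There is a constant $\delta>0$ such that, for all sufficiently large $n$, some assignment graph with $n$ clients and at most $n$ servers has no $n^{1/4+10^{-5}}$-LBS with fewer than $n^{1+\delta}$ edges.
\end{restatable}
\end{resultbox}

The margin $10^{-5}$ is small, and we do not expect it to be optimal. Any positive margin, however, rules out $1/4$ as the answer in all three models.

\begin{resultbox}
\begin{corollary}\label{cor:lower}
There is a constant $\delta>0$ such that every randomized one-way protocol, and every randomized single-pass streaming algorithm, that outputs an $n^{1/4+10^{-5}}$-approximate assignment with probability at least $2/3$ uses $\Omega(n^{1+\delta})$ bits. This holds on graphs with $O(n)$ vertices.
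\end{corollary}
\end{resultbox}

Our second main result identifies the constant that takes the place of $1/4$. Let $\Ent$ denote Shannon entropy.

\begin{defbox}
\begin{definition}[Load-balancing exponent]\label{def:gamma}
Consider finitely supported random variables $X,Y,Z$ such that $Y$ is a function of $(X,Z)$. Let $Y'$ be a fresh sample from the law of $Y$ given $X$, conditionally independent of $(Y,Z)$ given $X$. We define $\gamma$ to be the least constant for which every such triple satisfies
\begin{equation}\label{eq:gamma}
\Ent(Y\mid Z)-\Ent(Y'\mid Z)\le\gamma\cdot\Ent(X).
\end{equation}
\end{definition}
\end{defbox}

Taking $Y$ constant shows $\gamma\ge0$, and $\Ent(Y\mid Z)\le\Ent(X)$ shows $\gamma\le1$.

\begin{resultbox}
\begin{restatable}{theorem}{mainexponent}\label{thm:exponent}
The optimal exponent for sparsifiers of near-linear size is $\gamma$.
\begin{enumerate}[label=(\roman*)]
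\item For all $n\ge2$ and $0<\eps\le1$, every assignment graph with $n$ clients has an $O(n^{\gamma+\eps})$-LBS with $O(\eps^{-1}n\log n)$ edges, with absolute implied constants. In particular, it has an $O(n^\gamma)$-LBS with $O(n\log^2n)$ edges.
\item For every $0<\eps<\gamma$ there is $\delta>0$ such that, for all sufficiently large $n$, some assignment graph with $n$ clients has no $n^{\gamma-\eps}$-LBS with fewer than $n^{1+\delta}$ edges.
\end{enumerate}
\end{restatable}
\end{resultbox}

\begin{resultbox}
\begin{corollary}\label{cor:exponent}
A deterministic one-way protocol with $O(n\log^3n)$ bits achieves approximation $O(n^\gamma)$. For every fixed $0<\eps<\gamma$, randomized one-way protocols with approximation $n^{\gamma-\eps}$ need $n^{1+\Omega(1)}$ bits.
\end{corollary}
\end{resultbox}

Theorems~\ref{thm:prior}, \ref{thm:lower} and \ref{thm:exponent} together give $0.25001\le\gamma\le15/46$. We do not determine the numerical value of $\gamma$, and Definition~\ref{def:gamma} places no bound on the sizes of the supports. It also remains open whether the exponent $\gamma$ can be achieved in a single pass.

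\paragraph{Why did the earlier constructions stop at $n^{1/4}$?}
Lower bounds for sparsifiers come from the following graphs. For a matching $M$, let $L(M)$ be its set of clients.

\begin{defbox}
\begin{definition}[Matching contractor \cite{ABLLW25}]
A bipartite graph $G$ is an \emph{$\alpha$-matching-contractor} ($\alpha$-MC) if its edges can be partitioned into matchings $M_1,\dots,M_K$ such that each \emph{residual neighborhood} $N_{G-M_i}(L(M_i))$ has size at most $|M_i|/\alpha$.
\end{definition}
\end{defbox}

We call a contractor \emph{abelian with $r$ rounds} if it has the following form. The clients are the elements of a finite abelian group, which has subgroups $A_i,B_i$ with $A_i\cap B_i=\{0\}$ for $i\in[r]$. Round $i$ has its own servers, one for each coset of $A_i$, adjacent to the members of that coset. The edges of round $i$ are divided into matchings according to the $B_i$-coset of the client. Such a graph has $rn$ edges. The constructions of \cite{ABLLW25} and \cite{HMT26} are both abelian, and within this class the threshold of Conjecture~\ref{conj} is correct.

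\begin{resultbox}
\begin{restatable}{theorem}{mainabelian}\label{thm:abelian}
Every abelian $\alpha$-MC with $n$ clients and $r\ge2$ rounds satisfies
\[
\alpha\le n^{\frac14+\frac1{4(r-1)}}.
\]
In particular, $\alpha=O(n^{1/4})$ if it has at least $n\log n$ edges.
\end{restatable}
\end{resultbox}

For every even $r$, the $r$-round construction of \cite{HMT26} attains this exponent exactly.

\paragraph{Related Work.}
Assignments are also known as semi-matchings \cite{HLLT06}. With one pass and $\Oish(n)$ space, an $O(\sqrt n)$-approximation is given in \cite{KR16} and an $\Oish(n^{1/3})$-approximation in \cite{HMT26}. The role of matching contractors parallels that of Ruzsa--Szemer\'edi graphs for maximum matching \cite{GKK12}. For maximum matching, Assadi, Jiang, and Xiang \cite{AJX26} recently determined the optimal single-pass ratio.

Theorems~\ref{thm:lower} and \ref{thm:abelian} rest on an inequality that holds for subspaces and fails for general partitions. Ingleton's inequality is the classical example of this behavior \cite{Ing71,HRSV00}, and it is known to fail in non-abelian groups \cite{MH09}. Linear constructions are likewise insufficient in network coding \cite{DFZ05}. Our gadget follows the commutation pattern of Sidki's weak commutativity groups \cite{Sid80}, and it uses the syndrome map of the Hamming code. The proof of Theorem~\ref{thm:abelian} uses the idea of the Harder--Narasimhan filtration \cite{HN75,FW94}. No background on these topics is needed.

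\paragraph{AI Disclosure.}
The results and text of this paper were produced by an AI system. All numerical calculations are displayed and can be checked by hand.

\section{Technical Overview}

We discuss Theorems~\ref{thm:lower}, \ref{thm:exponent} and \ref{thm:abelian} in turn.

\subsection{Load-Balancing Sparsifier Lower Bound}

\paragraph{Reduction to a finite problem.}
As in \cite{ABLLW25}, we add edges in rounds. One round arranges the clients in a grid, where one coordinate names the client's server and the other names its matching.

\begin{defbox}
\begin{definition}[Splittings, gain, and value]\label{def:splitting}
A \emph{splitting} of a finite set $\Omega$, with $|\Omega|\ge2$, is a bijection $(y,z)\colon\Omega\to\cY\times\cZ$. We call $y$ its \emph{label} and the fibers of $z$ its \emph{cells}. Every cell has size $|\cY|$. For a list of splittings $(y_i,z_i)\colon\Omega\to\cY_i\times\cZ_i$, $i\in[r]$, the \emph{gain} of an ordered pair $(i,j)$ and the \emph{value} of the list are
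\[
g_{ij}:=\log_2\frac{|\cY_i|}{\max_{\zeta\in\cZ_i}\bigl|y_j(z_i^{-1}(\zeta))\bigr|},
\qquad
v:=\frac{1}{r^2\log_2|\Omega|}\sum_{i,j\in[r]}g_{ij}.
\]
\end{definition}
\end{defbox}

The gain measures how much the cells of $i$ contract under the label of $j$. A word in $[r]^m$ defines a product splitting of $\Omega^m$, and gains add over coordinates. Polynomially many random words therefore give a contractor with $\alpha\approx n^{v}$, where $n=|\Omega|^m$. The average defining $v$ must include the diagonal, where $g_{ii}=0$, because two random words agree in about a $1/r$ fraction of positions.

A single bit has two obvious splittings: it is used as the label, or it names the cell. One of the four ordered pairs gains one bit, so the value is $1/4$. This recovers the bound of \cite{ABLLW25}. Our task is to find any finite list with a larger value.

\paragraph{The lamplighter.}
A point of our set $\Omega$ consists of the position $p$ of a lamplighter in the $64$-point space $\F_4^3$, together with a $t$-bit lamp at each point. The lamps sum to zero. We think of them as a matrix with $64$ rows and $t$ columns. Besides trivial splittings, whose label is constant, we use two kinds.
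\begin{itemize}
\item The label of the $k$-th \emph{column splitting} flips bit $k$ of the lamp at $p$ and then forgets $p$. The cell is named by the Hamming syndrome of column $k$. That syndrome locates a flip in column $k$ and says nothing about a flip in another column. So every pair of distinct column splittings gains all six bits of $p$.
\item The cell of a \emph{line splitting} forgets where the lamplighter stands on a four-point line, along with the lamps on that line. The label records the position on the line and the three lamps on it other than the one at $p$.
\end{itemize}
The clients that share a column label are obtained by moving the lamplighter and flipping one bit at each end of the move. A move along a line stays inside the corresponding line cell, \emph{whichever column is used}. At the same time, the $21$ line labels read disjoint sets of lamps, although the $21$ directions lie in a space of dimension only three.

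With suitable multiplicities, the lamp bits contribute exactly their one-quarter share to the value. The position bits contribute almost a quarter through pairs of column splittings, and then contribute again through the line splittings. This takes the value above $1/4$.

\subsection{The Optimal Exponent}

A sparsifier fails when the clients of some matching $M$ have all their retained neighbors in a small set $T$. By the minimax theorem, it suffices to defend against a known distribution over pairs $Z=(M,T)$. We defend by imitation: each client samples a server from the law of its own partner in $M$. If $(X,Y)$ is a random edge of $M$, the sampled server is precisely the variable $Y'$ of Definition~\ref{def:gamma}. Inequality~\eqref{eq:gamma} says that $Y'$ has too much entropy to stay inside $T$. Conversely, given a triple that nearly attains $\gamma$, we build one matching on typical sequences and take many copies of it under random permutations of the coordinates.

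\subsection{The Abelian Barrier}

If all splittings are coordinate projections, a bit that appears in a fraction $\rho$ of the labels contributes $\rho(1-\rho)\le1/4$ to the average gain. General subgroups admit no common coordinate system. However, a greedily chosen chain of subgroups can replace one, and each step of the chain again contributes $\rho(1-\rho)$ per bit. The argument relies on the modular law for sizes of sums and intersections of subgroups, which has no counterpart for arbitrary partitions.

\section{Preliminaries}

Logarithms are in base two. A set of clients is \emph{matchable} if it equals $L(M)$ for some matching $M$. In the \emph{one-way communication model}, the edges are divided between Alice and Bob, and Bob must output an assignment after one message from Alice. In the \emph{single-pass streaming model}, the algorithm sees the edges once, in adversarial order, and then outputs an assignment. A streaming algorithm yields a protocol whose message is its memory state. In both models the vertex set is known and vertex names have $O(\log n)$ bits.

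The three facts in this section are due to \cite{KR16,ABLLW25}, up to constants. We include proofs of the two lemmas.

\begin{proposition}[\cite{KR16,ABLLW25}]\label{prop:protocol}
If every assignment graph with $n$ clients has an $\alpha$-LBS with at most $m$ edges, then a deterministic one-way protocol with $O(m\log n)$ bits achieves approximation $\alpha+1$.
\end{proposition}

\begin{lemma}[Expansion suffices]\label{lem:hall}
If $H\subseteq G$ satisfies $|N_H(A)|\ge|A|/\alpha$ for every set $A$ that is matchable in $G$, then $H$ is an $\lceil\alpha\rceil$-LBS.
\end{lemma}
\begin{proof}
Let $A\subseteq L$ be nonempty and $q=\opt(G[A\cup R])$. Every $A'\subseteq A$ has a matchable subset of size at least $|A'|/q$, obtained by keeping one client of $A'$ at each server that an optimal assignment uses for $A'$. Hence $|A'|\le\lceil\alpha\rceil q\,|N_H(A')|$. By Hall's theorem, $H$ contains an assignment of $A$ with load at most $\lceil\alpha\rceil q$.
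\end{proof}

\begin{lemma}[Contractors are hard]\label{lem:hard}
Let the assignment graph $G=(L\cup R,E)$ be an $\alpha$-MC with $\alpha\ge8$.
\begin{enumerate}[label=(\alph*)]
\item Every $(\alpha/2)$-LBS of $G$ has at least $|E|/2$ edges.
\item Every randomized one-way protocol that finds an $(\alpha/4)$-approximate assignment with probability at least $2/3$, on graphs with $n$ clients and $2|R|+n$ servers, uses at least $|E|/8-n-3$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A subgraph $H$ with fewer than $|E|/2$ edges omits more than half of some $M_i$. The clients of these omitted edges form a matchable set $A$ with $|N_H(A)|\le|M_i|/\alpha<2|A|/\alpha$. So $H$ has no assignment of $A$ with load at most $\alpha/2$.

(b) Assume all $K$ matchings are nonempty. A matching with fewer than $8$ edges has an empty residual neighborhood, so its clients have degree one. Thus $K\le|E|/8+n$.

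Replace each server $y$ by two copies $(y,0)$ and $(y,1)$, and create a private server for each client. Alice draws $b\in\{0,1\}^E$ uniformly and joins $x$ to $(y,b_{xy})$ for each $xy\in E$. Bob independently draws $i$ with probability $|M_i|/|E|$ and joins each client outside $L(M_i)$ to its private server. The optimum is $1$.

An assignment of load at most $\alpha/4$ sends at most $2(|M_i|/\alpha)(\alpha/4)=|M_i|/2$ clients to copies of the residual neighbors of $M_i$. A correct output therefore reveals $b_{xy}$ for at least half of the edges $xy\in M_i$.

Fix the coins so that the success probability over $(b,i)$ is at least $2/3$, and let $I(b)$ be the set of indices on which the protocol succeeds. At least a third of all $b$ satisfy $\sum_{i\in I(b)}|M_i|\ge|E|/2$. For such $b$, the message and the set $I(b)$ determine the positions and values of at least $|E|/4$ coordinates of $b$. If messages have at most $C$ bits, then
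\[
2^{|E|}/3\le2^{C+1}\cdot2^K\cdot2^{3|E|/4},
\]
which gives $C\ge|E|/8-n-3$.
\end{proof}

\begin{remark}[Padding]\label{rem:pad}
Joining a new or isolated client to a new private server preserves the $\alpha$-MC property, since the new edge is a matching with an empty residual neighborhood.
\end{remark}

\section{Load-Balancing Sparsifier Lower Bound}\label{sec:lower}

This section proves our first main result.

\begin{resultbox}
\mainlower*
\end{resultbox}

\subsection{From Splittings to Dense Contractors}

The following lemma extends the construction of \cite{ABLLW25} from coordinate projections to arbitrary splittings.

\begin{lemma}[Amplification Lemma]\label{lem:amplify}
Suppose that $\Omega$ has a list of splittings with value $v>0$, and let $0<\eps\le v/2$. For every sufficiently large $m$, there is an $n^{v-2\eps}$-MC with $n=|\Omega|^m$ clients and at most $n$ servers in which every client has degree $d=\lfloor\exp(\eps^2m)\rfloor$.
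\end{lemma}
\begin{proof}
Let the list have length $r$. Since $0\le g_{ij}\le\log|\Omega|$, we have $\eps\le1/2$, and hence $d\le2^{\eps m}\le n^\eps$.

Draw words $w^1,\dots,w^d\in[r]^m$ independently and uniformly. For $a\ne b$, the $m$ numbers $g_{w^a_lw^b_l}/\log|\Omega|$, $l\in[m]$, are independent, lie in $[0,1]$, and have mean $v$. By Hoeffding's inequality, the bound
\begin{equation}\label{eq:words}
\sum_{l=1}^m g_{w^a_lw^b_l}\ge(v-\eps)\log n
\end{equation}
fails with probability at most $\exp(-2\eps^2m)$. As $d(d-1)<\exp(2\eps^2m)$, we can fix words for which \eqref{eq:words} holds for all ordered pairs $a\ne b$.

Let $L=\Omega^m$. For $a\in[d]$, define a splitting of $L$ by
\[
y^a(x):=\bigl(y_{w^a_l}(x_l)\bigr)_{l\in[m]},\qquad z^a(x):=\bigl(z_{w^a_l}(x_l)\bigr)_{l\in[m]}.
\]
Its cells have size $s_a=\prod_l|\cY_{w^a_l}|$. In round $a$, join each client $x$ to the server $(a,y^a(x))$. Let $M_{a,\zeta}$ consist of the round-$a$ edges at the clients with $z^a(x)=\zeta$. The label $y^a$ is injective on each cell of $z^a$, so $M_{a,\zeta}$ is a matching of size $s_a$. These matchings partition the edges.

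The set $L(M_{a,\zeta})$ is a product of cells in $\Omega$. For $b\ne a$, its image under $y^b$ is the product of their images. By the definition of gain and \eqref{eq:words}, it has at most $s_an^{-(v-\eps)}$ neighbors in round $b$. All its round-$a$ edges belong to $M_{a,\zeta}$. So the residual neighborhood has size at most
\[
d\,s_a\,n^{-(v-\eps)}\le s_a/n^{v-2\eps}.
\]

Finally, fix a round $b$ and any $a\ne b$. Summing over the $n/s_a$ cells of $z^a$ shows that round $b$ has at most $n^{1-v+\eps}$ servers. The total number of servers is at most $n^{1-v+2\eps}\le n$.
\end{proof}

\subsection{The Lamplighter Gadget}

Let
\[
Q:=\F_4^3\qquad\text{and}\qquad t:=49.
\]
The space $Q$ has $64$ points and $21$ one-dimensional $\F_4$-subspaces, which we call \emph{lines}. Each line has four points, and distinct lines meet only in $0$.

A \emph{lamp configuration} is a function $f\colon Q\to\F_2^t$. For $c\in\F_2^t$, let $\cF_c$ be the set of configurations with $\sum_{a\in Q}f(a)=c$, so that $|\cF_c|=2^{63t}$. Our ground set is
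\[
\Omega:=Q\times\cF_0,\qquad\log|\Omega|=63t+6=3093.
\]

Let $e_1,\dots,e_t$ be the unit vectors of $\F_2^t$. Write $\one_{p,k}$ for the configuration that equals $e_k$ at $p$ and is zero elsewhere. The \emph{syndrome} of column $k$ of a configuration $f$ is
\[
\syn_k(f):=\sum_{a\in Q:\ f(a)_k=1}a\ \in Q.
\]
This map is additive, because $Q$ has characteristic two. It satisfies
\begin{equation}\label{eq:syn}
\syn_k(\one_{p,k})=p,\qquad\syn_k(\one_{p,k'})=0\quad\text{for }k'\ne k.
\end{equation}

We define a list of $100$ splittings of $\Omega$.

\begin{defbox}
\begin{itemize}[leftmargin=1.2em]
\item \textbf{$30$ trivial splittings.} The label $y$ is constant and $z$ is the identity.
\item \textbf{$21$ line splittings.} For each line $\ell$, fix a linear projection $\pi_\ell$ of $Q$ onto $\ell$, and let
\[
y_\ell(p,f):=\Bigl(\pi_\ell(p),\ \bigl(f(p+u)\bigr)_{u\in\ell\setminus\{0\}}\Bigr),
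\qquad
z_\ell(p,f):=\Bigl(p+\ell,\ f|_{Q\setminus(p+\ell)}\Bigr).
\]
\item \textbf{$49$ column splittings.} For each $k\in[t]$, let
\[
y_k(p,f):=f+\one_{p,k},\qquad z_k(p,f):=\syn_k(f).
\]
\end{itemize}
\end{defbox}

\begin{lemma}[Cell sizes]\label{lem:cells}
These maps are splittings. The cells of a line splitting have size $2^{3t+2}$, and the cells of a column splitting have size $2^{63t}$.
\end{lemma}
\begin{proof}
For a line $\ell$, the set of labels is $\ell\times(\F_2^t)^3$, of size $2^{3t+2}$. Suppose we are given a label, a coset $\Lambda$ of $\ell$, and arbitrary lamp values outside $\Lambda$. Exactly one $p\in\Lambda$ has the prescribed projection. The label then gives the lamps on $\Lambda\setminus\{p\}$, and exactly one value of $f(p)$ makes the lamps sum to zero. So $(y_\ell,z_\ell)$ is a bijection.

For a column $k$, the set of labels is $\cF_{e_k}$, of size $2^{63t}$. Suppose we are given $h\in\cF_{e_k}$ and $\zeta\in Q$. The points with label $h$ are $(p,h+\one_{p,k})$ for $p\in Q$. By \eqref{eq:syn}, such a point has $z_k=\syn_k(h)+p$, which equals $\zeta$ for exactly one $p$. So $(y_k,z_k)$ is a bijection.
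\end{proof}

\begin{lemma}[Gains]\label{lem:gains}
For distinct splittings $i$ and $j$, the gain $g_{ij}$ is at least the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 & j\text{ trivial} & j\text{ a line} & j\text{ a column}\\ \hline
i\text{ trivial} & 0 & 0 & 0\\
i\text{ a line} & 3t+2 & 3t & 2\\
i\text{ a column} & 63t & 60t-2 & 6
\end{array}
\]
\end{lemma}
\begin{proof}
Gains are nonnegative, which gives the first row. A trivial label takes one value, so the entries with $j$ trivial follow from Lemma~\ref{lem:cells}. For each of the other four entries, we fix a cell of $i$ and count the labels of $j$ on it.

\emph{A cell of the line $\ell$, and the label of a line $\ell'\ne\ell$.}
The cell fixes a coset $\Lambda$ of $\ell$ containing $p$, and all lamps outside $\Lambda$. For $u\in\ell'\setminus\{0\}$ we have $u\notin\ell$, so $p+u\notin\Lambda$. Thus $y_{\ell'}$ reads only fixed lamps, and on this cell it is a function of $p$ alone. It takes at most four values, so the gain is at least $(3t+2)-2=3t$.

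\emph{A cell of the line $\ell$, and the label of column $k$.}
Let $\Lambda$ be as above. Since $p\in\Lambda$, the label $f+\one_{p,k}$ agrees with the fixed lamps outside $\Lambda$. Its lamps sum to $e_k$, so three of its four values on $\Lambda$ determine the fourth. There are at most $2^{3t}$ labels, so the gain is at least $(3t+2)-3t=2$.

\emph{A cell of column $k$, and the label of a line.}
A line splitting has only $2^{3t+2}$ labels in all. The gain is at least $63t-(3t+2)=60t-2$.

\emph{A cell of column $k$, and the label of a column $k'\ne k$.}
The cell fixes $\syn_k(f)=\zeta$. By \eqref{eq:syn}, the label $h=f+\one_{p,k'}\in\cF_{e_{k'}}$ also satisfies $\syn_k(h)=\zeta$. For any $a\in Q$, adding $\one_{0,k}+\one_{a,k}$ permutes $\cF_{e_{k'}}$ and shifts $\syn_k$ by $a$. Hence all $64$ syndromes are equally frequent in $\cF_{e_{k'}}$. There are at most $2^{63t-6}$ labels, so the gain is at least $6$.
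\end{proof}

\begin{proposition}[Value of the gadget]\label{prop:value}
The list has value $v>\frac14+1.2\cdot10^{-5}$.
\end{proposition}
\begin{proof}
Summing Lemma~\ref{lem:gains} over the ordered pairs gives
\begin{align*}
\sum_{i,j}g_{ij}
&\ge21\bigl[30(3t+2)+20\cdot3t+49\cdot2\bigr]+49\bigl[30\cdot63t+21(60t-2)+48\cdot6\bigr]\\
&=21(150t+158)+49(3150t+246)\\
&=157500\,t+15372\\
&=2500\,(63t+6)+372.
\end{align*}
Dividing by $100^2(63t+6)=30{,}930{,}000$, we obtain
\[
v\ge\frac14+\frac{372}{30{,}930{,}000}>\frac14+1.2\cdot10^{-5}.\qedhere
\]
\end{proof}

\begin{remark}
For fixed $k$, the moves $\mu_k(u)\colon(p,f)\mapsto(p+u,\,f+\one_{p,k}+\one_{p+u,k})$ form an action of $Q$ whose orbits are the fibers of $y_k$. For $k\ne k'$ and nonzero $u,u'$, the moves $\mu_k(u)$ and $\mu_{k'}(u')$ commute exactly when $u=u'$. This is the weak commutativity pattern of \cite{Sid80}.
\end{remark}

\subsection{Completing the Lower Bound}

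\begin{proof}[Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}]
Given a large $n$, let $n_0$ be the largest power of $|\Omega|$ not exceeding $n$, so that $n_0=\Theta(n)$. Apply Lemma~\ref{lem:amplify} to the gadget with $\eps=5\cdot10^{-7}$. By Proposition~\ref{prop:value}, we get an $\alpha$-MC with $n_0$ clients, at most $n_0$ servers, and
\[
\alpha\ge n_0^{1/4+1.1\cdot10^{-5}}\ge4n^{1/4+10^{-5}}.
\]
Its clients have degree $\lfloor n_0^{2\delta}\rfloor$, where $\delta:=\eps^2/(2\ln|\Omega|)>0$. So it has $\Omega(n^{1+2\delta})$ edges.

Pad the graph to $n$ clients using Remark~\ref{rem:pad}. It still has at most $n$ servers. Lemma~\ref{lem:hard}(a) now gives the theorem, and Lemma~\ref{lem:hard}(b) gives the corollary on graphs with at most $4n$ vertices.
\end{proof}

\section{The Optimal Exponent}\label{sec:exponent}

We now prove the two halves of our second main result.

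\begin{resultbox}
\mainexponent*
\end{resultbox}

\subsection{From the Entropy Inequality to Sparsifiers}

We use duality followed by random sampling, as in \cite{ABLLW25}. The new step is to solve the dual problem with \eqref{eq:gamma}.

At every client of degree greater than $n$, keep only $n$ edges. This preserves all matchable sets, since the affected clients can be matched greedily after the others. After deleting isolated servers, we may assume $|R|\le n^2$.

Let $\alpha:=2n^{\gamma+\eps}$. A \emph{test} is a pair $(M,T)$, where $M$ is a matching of $G$ and $T\subseteq R$ satisfies $1\le|T|\le|M|/\alpha$. A \emph{sampling rule} $\nu$ gives each client $x$ a probability distribution $\nu_x$ on its neighbors. Its \emph{escape probability} on a test is
\[
\esc(\nu;M,T):=\frac1{|M|}\sum_{x\in L(M)}\nu_x(R\setminus T).
\]

\begin{lemma}\label{lem:escape}
Some sampling rule has escape probability at least $\eps/2$ on every test.
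\end{lemma}
\begin{proof}
If there are no tests, any rule works. Otherwise, the rules form a compact convex set on which each escape probability is linear. By the minimax theorem, it suffices to find, for each random test $Z=(M,T)$, a rule whose expected escape probability is at least $\eps/2$.

Given $Z$, let $(X,Y)$ be a uniformly random edge of $M$. Then $Y$ is a function of $(X,Z)$. Let $\nu_x$ be the law of $Y$ given $X=x$, and choose it arbitrarily if $\Pr[X=x]=0$. With $Y'$ as in Definition~\ref{def:gamma}, the expected escape probability is $\eta:=\Pr[Y'\notin T]$.

Since $M$ is a matching, $\Ent(Y\mid Z)=\Ex\log|M|$. Revealing first whether $Y'\in T$ gives
\[
\Ent(Y'\mid Z)\le1+\Ex\log|T|+\eta\log|R|.
\]
By \eqref{eq:gamma} and $\Ent(X)\le\log n$,
\[
\gamma\log n\ \ge\ \log\alpha-1-2\eta\log n\ =\ (\gamma+\eps-2\eta)\log n.
\]
Hence $\eta\ge\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(i)]
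Form $H$ by letting each client draw $d:=\lceil10\eps^{-1}\ln n\rceil$ independent neighbors from the rule of Lemma~\ref{lem:escape}. For a test $(M,T)$ with $|M|=s$,
\[
\Pr\bigl[N_H(L(M))\subseteq T\bigr]=\prod_{x\in L(M)}\bigl(1-\nu_x(R\setminus T)\bigr)^d\le\exp(-\eps ds/2)\le n^{-5s}.
\]
This event depends only on the pair $(L(M),T)$. For each $s$ there are at most $n^s\cdot n^{2s}$ such pairs, because $1\le|T|\le s$. Since $\sum_{s\ge1}n^{-2s}<1$, some outcome $H$ avoids all these events.

For this $H$, every nonempty matching $M$ satisfies $|N_H(L(M))|>|M|/\alpha$. Otherwise $(M,N_H(L(M)))$ would be a test whose event occurs. By Lemma~\ref{lem:hall}, $H$ is an $\lceil\alpha\rceil$-LBS, and it has at most $dn$ edges. The last assertion is the case $\eps=1/\log n$.
\end{proof}

\subsection{From Random Variables to Dense Contractors}

Fix $0<\eps<\gamma$. Choose $(X,Y,Z)$ as in Definition~\ref{def:gamma} such that
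\[
\Delta:=\Ent(Y\mid Z)-\Ent(Y'\mid Z)>(\gamma-\eps/2)\,h,\qquad\text{where }h:=\Ent(X).
\]
Since $\Delta\le h$, we have $h>0$. A small perturbation on the same support makes all probabilities rational and keeps the strict inequality. Put $\xi:=\eps h/8$, and let $m$ be a large multiple of the common denominator. Implied constants in this subsection may depend on the triple and on $\eps$.

For a subtuple $W$ of $(X,Y,Z)$, let $\cT(W)$ be its \emph{type class}: the set of sequences of length $m$ whose empirical distribution is exactly the law of $W$. Coordinate permutations act transitively on $\cT(W)$. We use two standard facts \cite[Chapter~2]{CK11}. First,
\[
m^{-O(1)}\,2^{m\Ent(W)}\le|\cT(W)|\le2^{m\Ent(W)}.
\]
Second, $m$ independent samples of $W$ form a member of $\cT(W)$ with probability at least $m^{-O(1)}$.

The clients are $L:=\cT(X)$ and the servers are $R:=\cT(Y)$. Let $n_0:=|L|$. For $\bz\in\cT(Z)$, define
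\[
T(\bz):=\Bigl\{\by:\ \prod_{l=1}^m\Pr[Y'=y_l\mid Z=z_l]\ge1/\tau\Bigr\},
\qquad\tau:=2^{m(\Ent(Y'\mid Z)+\xi)}.
\]
These products sum to one over all sequences $\by$, so $|T(\bz)|\le\tau$.

\begin{claim}\label{clm:typical}
There is a constant $c>0$ such that the following holds for large $m$. Let $(\bx,\bz)\in\cT(X,Z)$, and draw $\by'$ uniformly subject to $(\bx,\by')\in\cT(X,Y)$. Then $\Pr[\by'\notin T(\bz)]\le2^{-cm}$.
\end{claim}
\begin{proof}
By symmetry, the probability in question is the same for all $(\bx,\bz)$. Call it $\eta$.

Let $(\mathbf X,\mathbf Z,\mathbf Y')$ consist of $m$ independent samples of $(X,Z,Y')$. The quantity $-\log\Pr[Y'=y\mid Z=z]$ is bounded on the support of $(Y',Z)$ and has mean $\Ent(Y'\mid Z)$. Hoeffding's inequality therefore gives $\Pr[\mathbf Y'\notin T(\mathbf Z)]\le2^{-\Omega(m)}$.

Let $\mathcal E$ be the event that both $(\mathbf X,\mathbf Z)\in\cT(X,Z)$ and $(\mathbf X,\mathbf Y')\in\cT(X,Y)$. Given any value of $\mathbf X$ in $\cT(X)$, these two conditions are independent. By symmetry, each has conditional probability at least its unconditional probability. Thus $\Pr[\mathcal E]\ge m^{-O(1)}$. Given $\mathcal E$ and $(\mathbf X,\mathbf Z)$, the sequence $\mathbf Y'$ is distributed as $\by'$ in the claim. Hence $\eta\Pr[\mathcal E]\le2^{-\Omega(m)}$, and the claim follows.
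\end{proof}

\begin{lemma}\label{lem:types}
For large $m$, there is a $2^{m(\Delta-\xi)-O(\log m)}$-MC on $L\cup R$ with $\Omega(2^{cm/2}n_0)$ edges.
\end{lemma}
\begin{proof}
Fix $\bz_0\in\cT(Z)$. For each $\by$ with $(\by,\bz_0)\in\cT(Y,Z)$, choose one $\bx$ with $(\bx,\by,\bz_0)\in\cT(X,Y,Z)$. Since $\bx$ and $\bz_0$ determine $\by$, the chosen pairs $(\bx,\by)$ form a matching $M_0$. Its size is
\[
s=|\cT(Y,Z)|/|\cT(Z)|\ge2^{m\Ent(Y\mid Z)-O(\log m)}.
\]
In particular, $s/\tau\ge2^{m(\Delta-\xi)-O(\log m)}\ge4$ for large $m$.

Let $d:=\lfloor2^{cm/2}\rfloor$ and $K:=\lceil dn_0/s\rceil$. Since $s\le n_0$, we have $Ks/n_0\le2d$. Draw independent uniform permutations $\sigma_1,\dots,\sigma_K$ of the $m$ coordinates, and put
\[
M_i:=\sigma_i(M_0),\qquad T_i:=T(\sigma_i\bz_0).
\]
Call an edge of $M_i$ \emph{spoiled} if some $M_j$ with $j\ne i$ joins its client to a server outside $T_i$.

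Condition on $\sigma_i$, and fix $\bx\in L(M_i)$. Then $(\bx,\sigma_i\bz_0)\in\cT(X,Z)$. Each other matching $M_j$ covers $\bx$ with probability $s/n_0$. When it does, the partner of $\bx$ is uniform among the $\by'$ with $(\bx,\by')\in\cT(X,Y)$, because the permutations fixing $\bx$ act transitively on these sequences. By Claim~\ref{clm:typical}, the edge of $M_i$ at $\bx$ is spoiled with probability at most $2d\cdot2^{-cm}\le1/8$.

Fix permutations for which the numbers of spoiled edges in $M_1,\dots,M_K$ sum to at most $Ks/8$. At least $K/2$ of the matchings have at most $s/4$ spoiled edges, and we discard the others. From each remaining $M_i$, delete its spoiled edges and its at most $\tau\le s/4$ edges that end in $T_i$. The resulting matching $M_i'$ has at least $s/2$ edges.

At a client of $M_i'$, the edge of $M_i'$ ends outside $T_i$, while the edge of any other $M_j'$ ends inside $T_i$. So the matchings $M_i'$ are edge-disjoint, and in their union the residual neighborhood of $M_i'$ lies in $T_i$. The union is an $(s/2\tau)$-MC with at least $Ks/4\ge dn_0/4$ edges.
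\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(ii) and Corollary~\ref{cor:exponent}]
Given a large $n$, take the largest permitted $m$ with $2^{mh}\le n$. Then $2^{mh}=\Theta(n)$ and $n/(\log n)^{O(1)}\le n_0\le n$. Since $(\Delta-\xi)/h>\gamma-5\eps/8$, Lemma~\ref{lem:types} gives a $4n^{\gamma-\eps}$-MC with $n^{1+\Omega(1)}$ edges and $n^{O(1)}$ servers. Pad it to an assignment graph with $n$ clients using Remark~\ref{rem:pad}. Lemma~\ref{lem:hard} now gives both lower bounds. The protocol in the corollary comes from Theorem~\ref{thm:exponent}(i) and Proposition~\ref{prop:protocol}.
\end{proof}

\section{The Abelian Barrier}\label{sec:abelian}

It remains to show that no abelian construction could have proved Theorem~\ref{thm:lower}.

\begin{resultbox}
\mainabelian*
\end{resultbox}

For a subgroup $W$ of a finite abelian group, write $\lambda(W):=\log|W|$. This function is \emph{modular}: $\lambda(U+W)+\lambda(U\cap W)=\lambda(U)+\lambda(W)$.

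\begin{lemma}[Quarter inequality]\label{lem:quarter}
Let $A_i,B_i$, $i\in[r]$, be subgroups of a finite abelian group $\Gamma$ with $A_i\cap B_i=\{0\}$ for every $i$. Then
\[
\frac1{r^2}\sum_{i,j\in[r]}\lambda(A_j\cap B_i)\le\frac14\lambda(\Gamma).
\]
\end{lemma}
\begin{proof}
Let $\phi(W):=\frac1r\sum_j\lambda(A_j\cap W)$, so that the left side is $\frac1r\sum_i\phi(B_i)$. The inclusion $(A_j\cap U)+(A_j\cap W)\subseteq A_j\cap(U+W)$ and modularity give
\begin{equation}\label{eq:super}
\phi(U)+\phi(W)\le\phi(U+W)+\phi(U\cap W).
\end{equation}

Build a chain $\{0\}=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_q=\Gamma$ greedily. Given $W_{k-1}$, choose a subgroup $W_k\supsetneq W_{k-1}$ that maximizes
\[
\rho_k:=\frac{\phi(W_k)-\phi(W_{k-1})}{\lambda(W_k)-\lambda(W_{k-1})}.
\]
Each quotient $(A_j\cap W_k)/(A_j\cap W_{k-1})$ embeds in $W_k/W_{k-1}$, so $0\le\rho_k\le1$. Also $\rho_k\ge\rho_{k+1}$, since otherwise $W_{k+1}$ would have been a better choice than $W_k$. Set $\rho_{q+1}:=0$.

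Let $B$ be any subgroup and put $C_k:=B\cap W_k$. Then $C_k\cap W_{k-1}=C_{k-1}$. By \eqref{eq:super}, the maximality of $\rho_k$, and modularity,
\begin{align*}
\phi(C_k)-\phi(C_{k-1})
&\le\phi(C_k+W_{k-1})-\phi(W_{k-1})\\
&\le\rho_k\bigl(\lambda(C_k+W_{k-1})-\lambda(W_{k-1})\bigr)
=\rho_k\bigl(\lambda(C_k)-\lambda(C_{k-1})\bigr).
\end{align*}
Summing over $k$ gives
\[
\phi(B)\le\sum_{k=1}^q(\rho_k-\rho_{k+1})\,\lambda(B\cap W_k).
\]

Since $A_i\cap B_i=\{0\}$, we have $\lambda(B_i\cap W_k)\le\lambda(W_k)-\lambda(A_i\cap W_k)$. Take $B=B_i$, average over $i$, and sum by parts:
\begin{align*}
\frac1r\sum_{i=1}^r\phi(B_i)
&\le\sum_{k=1}^q(\rho_k-\rho_{k+1})\bigl(\lambda(W_k)-\phi(W_k)\bigr)\\
&=\sum_{k=1}^q\rho_k(1-\rho_k)\bigl(\lambda(W_k)-\lambda(W_{k-1})\bigr)
\le\frac14\lambda(\Gamma).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
A coset of $B_i$ has exactly $|B_i|/|A_j\cap B_i|$ neighbors in round $j$. For $j\ne i$ these are residual neighbors of a matching of size $|B_i|$, so $|A_j\cap B_i|\ge\alpha$. Lemma~\ref{lem:quarter} gives $\frac{r-1}{r}\log\alpha\le\frac14\log n$, which is the stated bound. If the graph has at least $n\log n$ edges, then $r\ge\log n$ and $n^{1/(4(r-1))}=O(1)$.
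\end{proof}

\begin{thebibliography}{ABLLW25}

\bibitem[ABLLW25]{ABLLW25}
S.~Assadi, A.~Bernstein, Z.~Langley, L.~C. Lau, and R.~Wang.
Streaming and communication complexity of load-balancing via matching contractors.
In \emph{SODA}, 2025. arXiv:2410.16094.

\bibitem[AJX26]{AJX26}
S.~Assadi, M.~Jiang, and M.~Xiang.
Semi-streaming matching in a single pass II: Greedy is optimal.
arXiv:2607.14656, 2026.

\bibitem[CK11]{CK11}
I.~Csisz\'ar and J.~K\"orner.
\emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}.
Cambridge University Press, second edition, 2011.

\bibitem[DFZ05]{DFZ05}
R.~Dougherty, C.~Freiling, and K.~Zeger.
Insufficiency of linear coding in network information flow.
\emph{IEEE Transactions on Information Theory}, 51(8), 2005.

\bibitem[FW94]{FW94}
G.~Faltings and G.~W\"ustholz.
Diophantine approximations on projective spaces.
\emph{Inventiones Mathematicae}, 116, 1994.

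\bibitem[GKK12]{GKK12}
A.~Goel, M.~Kapralov, and S.~Khanna.
On the communication and streaming complexity of maximum bipartite matching.
In \emph{SODA}, 2012.

\bibitem[HLLT06]{HLLT06}
N.~J.~A. Harvey, R.~E. Ladner, L.~Lov\'asz, and T.~Tamir.
Semi-matchings for bipartite graphs and load balancing.
\emph{Journal of Algorithms}, 59(1), 2006.

\bibitem[HMT26]{HMT26}
G.~Hoppenworth, S.~Mahabadi, and J.~Tarnawski.
Improved sparsification for load balancing.
arXiv:2611.39329, 2026.

\bibitem[HN75]{HN75}
G.~Harder and M.~S. Narasimhan.
On the cohomology groups of moduli spaces of vector bundles on curves.
\emph{Mathematische Annalen}, 212, 1975.

\bibitem[HRSV00]{HRSV00}
D.~Hammer, A.~Romashchenko, A.~Shen, and N.~Vereshchagin.
Inequalities for Shannon entropy and Kolmogorov complexity.
\emph{Journal of Computer and System Sciences}, 60, 2000.

\bibitem[Ing71]{Ing71}
A.~W. Ingleton.
Representation of matroids.
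In \emph{Combinatorial Mathematics and its Applications}, pages 149--167. Academic Press, 1971.

\bibitem[KR16]{KR16}
C.~Konrad and A.~Ros\'en.
Approximating semi-matchings in streaming and in two-party communication.
\emph{ACM Transactions on Algorithms}, 12(3), 2016. Preliminary version in \emph{ICALP}, 2013.

\bibitem[MH09]{MH09}
W.~Mao and B.~Hassibi.
Violating the Ingleton inequality with finite groups.
In \emph{Allerton}, 2009. arXiv:0910.1335.

\bibitem[Sid80]{Sid80}
S.~Sidki.
On weak permutability between groups.
\emph{Journal of Algebra}, 63:186--225, 1980.

\end{thebibliography}

\end{document}
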